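\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\Conf}{\mathscr{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[The Hamiltonian form of the Ricci soliton equations]{A short proof of the
Hamiltonian form of the cohomogeneity one Ricci soliton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Betancourt de la Parra, Dancer and Wang identified the tangential and normal
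equations for a cohomogeneity one gradient Ricci soliton with a Hamiltonian flow
at zero energy. We obtain both directions of their theorem from a single first
variation identity, for every compact homogeneous principal orbit and every
value of the soliton constant.
\end{abstract}

\maketitle

\section{\bf Introduction}

When a variational problem in Riemannian geometry is restricted to metrics of
cohomogeneity one, it turns into a problem in classical mechanics, with distance
across the orbits playing the part of time. For the Einstein equations this point
of view was developed in \cite{DW1}. Betancourt de la Parra, Dancer and Wang
\cite{BDW} carried it over to gradient Ricci solitons, starting from the
functionals of Perelman \cite{Pe}. Their main theorem (Theorem 5 of the published
version) identifies the solutions of the tangential and normal soliton equations
with the zero energy integral curves of a Hamiltonian $\Ham$. It underlies their
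explicit five-dimensional solitons, the Painlev\'e analysis in \cite{BdP}, and
the classification of superpotentials in \cite{Wa}.

The proof in \cite{BDW} expands the Euler-Lagrange equations with respect to the
orbit metric and the soliton potential $u$. The equations come out coupled, and
are separated by taking a trace and making successive substitutions. In this note
we keep track of the weighted orbit volume $\rho=e^{-u}v$ in place of $u$. The
kinetic energy is then a difference of two squares, and the soliton equations can
be read off from the first variation with no elimination (Proposition
\ref{identity}). The same identity, applied to translation in time, gives the
conservation law needed for the converse. The only curvature formula used in the
proof is the classical linearisation of the scalar curvature.

The variable $\rho$ is not new. Variations that fix it are Perelman's measure
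preserving variations \cite{Pe}, and its logarithmic derivative is the quantity
$\xi$ of \cite{DHW}. In string cosmology $-\log\rho$ is called the {\em shifted
dilaton} (see \cite{Ve}, \cite{MV}, and \cite{GR} for Bianchi models). The closest
precedents for our argument are \S 2 of Tseytlin and Vafa \cite{TV}, where the
action for diagonal metrics on a torus is varied in this coordinate, and \S 2 of
\cite{BdP}, where it is used to simplify the canonical equations for steady
solitons on warped products and circle bundles. What we add is that the device
proves the whole theorem of \cite{BDW} in a few lines. The orbit metrics need not
be simultaneously diagonal, and the soliton may be shrinking, steady or expanding.

Notation is fixed in \S 2 and the theorem is proved in \S 3. As an illustration,
in \S 4 we check the explicit solitons of \cite{BDW} in the same variables.

\section{\bf Preliminary Facts}

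Let $G$ be a compact Lie group, $K$ a closed subgroup, and $n=\dim G/K\geq 1$.
Choose a $K$-invariant inner product $Q$ on $\p=T_{[K]}(G/K)$. We write
$S^2(\p)^K$ for the $Q$-symmetric endomorphisms of $\p$ that commute with $K$,
and $S^2_+(\p)^K$ for the positive definite ones. An element $q\in S^2_+(\p)^K$
stands for the $G$-invariant metric $Q(q\,\cdot\,,\cdot)$ on $G/K$. This metric
has Ricci endomorphism $r$, scalar curvature $S=\tr r$, and relative volume
$v=\sqrt{\det q}$.

By a {\em path} we mean a $C^2$ map $t\mapsto(q(t),u(t))$ from an open interval
$J$ into $\Conf=S^2_+(\p)^K\times\R$. It determines a metric $\bar g=dt^2+g_t$ and
a function $u$ on $J\times G/K$. Put
\[
L=\tfrac12\,q^{-1}\dot q,\qquad \rho=e^{-u}v,\qquad
\xi=\dot\rho/\rho=\tr L-\dot u ,
\]
so that $L$ is the shape operator of the orbits. The tangential and normal parts
of the soliton equation $\Ric(\bar g)+\Hess u+\frac{\epsilon}{2}\,\bar g=0$ are
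(see \cite{DW2})
\begin{align}
A&:=r-\dot L-\xi L+\tfrac{\epsilon}{2}\,\I=0, \label{eqA}\\
B&:=-\dot\xi-\tr(L^2)+\tfrac{\epsilon}{2}=0. \label{eqB}
\end{align}
These are the {\em non-mixed} equations. The remaining, mixed, equation says that
$L$ is divergence free on each orbit. It enters neither the theorem nor its proof.

The space $\Sigma_q=q^{-1}S^2(\p)^K$ consists of the $K$-equivariant endomorphisms
that are self-adjoint for the metric $q$. Hence $k\mapsto\tr(k^2)$ is positive
definite on it. It contains $\I$, $r$ and $L$. It also contains $\dot L$, because
$2q\dot L=\ddot q-\dot q\,q^{-1}\dot q$. So $A\in\Sigma_q$ along every path.

The following fact is standard.

\begin{lemma}\label{dS}
For $h\in S^2(\p)^K$ we have $dS_q(h)=-\tr(r\,q^{-1}h)$.
\end{lemma}

\begin{proof}
On any Riemannian manifold, the derivative of the scalar curvature at $g$ in the
direction of a symmetric tensor $\gamma$ is
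\[
\operatorname{div}\left(\operatorname{div}\gamma-d\tr_g\gamma\right)
-\langle\Ric(g),\gamma\rangle_g
\]
(\cite{Be}, Theorem 1.174(e)). For invariant $g$ and $\gamma$ on $G/K$ the first
term is an invariant function, hence a constant. It is also a divergence on a
closed manifold, so the constant is zero. For $g=Q(q\,\cdot\,,\cdot)$ and
$\gamma=Q(h\,\cdot\,,\cdot)$ the second term is $-\tr(r\,q^{-1}h)$.
\end{proof}

\section{\bf A Proof of the Hamiltonian Formulation}

For a real parameter $E$, set $V=S+\epsilon(n+1-u)+E$ and
\begin{equation}\label{lagr}
\Lag=\rho\left(\xi^2-\tr(L^2)+V\right).
\end{equation}
On expanding $\xi^2=(\tr L-\dot u)^2$ one recognises the Lagrangian of \cite{BDW},
with the values $\tau=1$ and $\lambda=-\epsilon$ taken in their theorem.

We shall describe a tangent vector $(h,\eta)$ to $\Conf$ at $(q,u)$ by
\[
k=\tfrac12\,q^{-1}h,\qquad s=\tr k-\eta .
\]
This is a linear isomorphism of the tangent space onto $\Sigma_q\times\R$, and it
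sends $(\dot q,\dot u)$ to $(L,\xi)$. The derivative of $\Lag$ with respect to the
velocity, in the direction $(h,\eta)$, is therefore
\begin{equation}\label{theta}
\Theta=2\rho\left(\xi s-\tr(Lk)\right).
\end{equation}
This pairing is non-degenerate, so the Legendre transformation
$T\Conf\to T^*\Conf$ is a diffeomorphism. The Hamiltonian of \cite{BDW} is defined
as the Legendre transform of $\Lag$. In terms of velocities it is
\begin{equation}\label{ham}
\Ham=2\rho\left(\xi^2-\tr(L^2)\right)-\Lag=\rho\left(\xi^2-\tr(L^2)-V\right).
\end{equation}
If covectors are written as $(h,\eta)\mapsto\tr(ph)+\phi\eta$ with
$p\in S^2(\p)^K$, then (\ref{theta}) gives $pq=\rho(\xi\,\I-L)$ and
$\phi=-2\rho\xi$. Thus, in terms of momenta,
\begin{equation}\label{ham-mom}
\Ham=-\frac{e^u}{v}\left(\tr(pqpq)+\phi\tr(pq)+\frac{n-1}{4}\,\phi^2\right)
-\frac{v}{e^u}\left(S+\epsilon(n+1-u)+E\right).
\end{equation}
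As for any Lagrangian whose Legendre transformation is a diffeomorphism, the
integral curves of $\Ham$ are exactly the Legendre transforms of the solutions of
the Euler-Lagrange equation.

Now let $x=(q,u)$ be any path and $(h,\eta)$ a $C^1$ vector field along it. Let
$\delta$ denote differentiation at $z=0$ along the paths $(q+zh,u+z\eta)$. By the
product rule, the Euler-Lagrange expression
$(\Lag_x-\frac{d}{dt}\Lag_{\dot x})(h,\eta)$ equals $\delta\Lag-\dot\Theta$.

\begin{prop}\label{identity}
Along every path,
\begin{equation}\label{key}
\delta\Lag-\dot\Theta=-2\rho\tr(Ak)+(2\rho B-\Ham)\,s .
\end{equation}
\end{prop}

\begin{proof}
We have $\delta\log\rho=\tr k-\eta=s$, and so $\delta\xi=\dot s$. From
$\delta q=2qk$ and $\dot q=2qL$ we get $\delta L=\dot k+2[L,k]$. Since
$\tr(L[L,k])=0$, this gives $\delta\tr(L^2)=2\tr(L\dot k)$. By Lemma \ref{dS},
$\delta V=-2\tr(rk)-\epsilon(\tr k-s)$. Hence
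\begin{align*}
\delta\Lag&=2\rho\bigl(\xi\dot s-\tr(L\dot k)\bigr)
 -2\rho\tr\bigl((r+\tfrac{\epsilon}{2}\,\I)\,k\bigr)+(\Lag+\epsilon\rho)\,s,\\
\dot\Theta&=2\rho\bigl(\xi\dot s-\tr(L\dot k)\bigr)
 -2\rho\tr\bigl((\dot L+\xi L)\,k\bigr)+2\rho\,(\dot\xi+\xi^2)\,s,
\end{align*}
where the second line uses $\dot\rho=\xi\rho$. Subtract, and replace $\Lag$ by
$2\rho(\xi^2-\tr(L^2))-\Ham$.
\end{proof}

At any given time, $k\in\Sigma_q$ and $s\in\R$ can be chosen freely. In particular
we may take $k=A$ and $s=0$. So the Euler-Lagrange equation is equivalent to
\begin{equation}\label{EL}
A=0,\qquad 2\rho B=\Ham .
\end{equation}
When $\Ham=0$, these are precisely (\ref{eqA}) and (\ref{eqB}).

It remains to see that every solution of (\ref{eqA}) and (\ref{eqB}) has zero
energy for a suitable $E$. Take $(h,\eta)=(\dot q,\dot u)$ in (\ref{key}). Then
$(k,s)=(L,\xi)$, $\delta\Lag=\dot{\Lag}$ and $\Theta=\Lag+\Ham$, so the left side
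is $-\dot{\Ham}$. Dividing by $\rho$, we obtain
\begin{equation}\label{cons}
\frac{d}{dt}\left(\frac{\Ham}{\rho}\right)=2\tr(AL)-2\xi B .
\end{equation}
Thus if $A=B=0$, the function
\[
\Ham/\rho=\xi^2-\tr(L^2)-S-\epsilon(n+1-u)-E
\]
is constant, and exactly one value of $E$ makes it vanish. For that value
(\ref{EL}) holds. This proves

\begin{thm}[\cite{BDW}]\label{main}
Let $G$ be a compact Lie group, $K$ a closed subgroup, and $\epsilon\in\R$. For
$E\in\R$ let $\Ham$ be the Hamiltonian {\rm(\ref{ham-mom})} on $T^*\Conf$, with the
canonical symplectic structure.

{\rm(i)} The inverse Legendre transformation takes each integral curve of $\Ham$
contained in $\{\Ham=0\}$ to a solution of the non-mixed soliton equations
{\rm(\ref{eqA})} and {\rm(\ref{eqB})}.

{\rm(ii)} Each solution of {\rm(\ref{eqA})} and {\rm(\ref{eqB})} on an interval
arises in this way, from exactly one value of $E$ and one integral curve. \qed
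\end{thm}

\begin{rmk}
The constancy of $\Ham/\rho$ is the conservation law of Hamilton \cite{Ha} and Ivey
\cite{Iv}, obtained here from the non-mixed equations alone. The constant $C$ used
for it in \cite{BDW} is $-E-\frac{\epsilon}{2}(n+3)$. Adding a constant $c$ to $u$
changes $E$ by $\epsilon c$. So if $\epsilon\neq0$, any one value of $E$ accounts
for all solutions once the potential is normalised. If $\epsilon=0$, then $E$ must
be allowed to depend on the solution: a fixed flat torus with $u=ct$ has $E=c^2$.
\end{rmk}

\begin{rmk}
In \cite{BDW} the metric is varied with $u$ held fixed. This means $s=\tr k$, so
that both terms of (\ref{key}) contribute, and it is the source of the coupling
mentioned in \S 1. The computation there also passes through a division by $n-1$,
whereas the proof above covers $n=1$ without change.
\end{rmk}

\section{\bf Explicit Steady Solitons in Dimension Five}

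The formulae in this section were found in \cite{BDW}, by means of a superpotential
and a conserved quantity. We only verify them, scaling so that $E=4$. Here
$\epsilon=0$, so (\ref{eqA}) reads $\frac{d}{dt}(\rho L)=\rho\,r$. In both examples
$L$ is parallel on each orbit, so the mixed equation holds. The metrics $g_1$ and
$g_2$ have constant curvature one, and $t>0$.

\begin{example}
Let $N$ be $S^2$ or $\R\mathbb{P}^2$. On $S^2\times N$ take $g_t=a^2g_1+b^2g_2$,
where
\[
a^2=t\tanh t,\qquad b^2=t\coth t,\qquad e^{-u}=\frac{\sinh 2t}{t}.
\]
Then $\rho=t\sinh 2t$, and $L$ has the double eigenvalues
$\frac{1}{2t}\pm\frac{1}{\sinh 2t}$. So $\frac{d}{dt}(\rho L)$ has eigenvalues
$\cosh 2t\pm1$. These equal $\rho/a^2$ and $\rho/b^2$, which gives $A=0$. Also
$\xi=\frac1t+2\coth 2t$, so $-\dot\xi=\frac{1}{t^2}+\frac{4}{\sinh^2 2t}=\tr(L^2)$,
which gives $B=0$.
\end{example}

\begin{example}
On $S^4$ take $g_t=a^2g_1$, where
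\[
a^2=3(t\coth t-1),\qquad e^{-u}=\frac{\sinh^2t}{a^2}.
\]
Then $\rho=a^2\sinh^2t$ and $L=\ell\,\I$, with
$\rho\ell=\frac32(\sinh t\cosh t-t)>0$. The derivative of $\rho\ell$ is
$3\sinh^2t=3\rho/a^2$, so $A=0$. Next, $\xi=2\ell+2\coth t>0$, and
\[
\xi^2-\tr(L^2)=4+\frac{8\rho\ell\coth t+4a^2}{\rho}=4+\frac{12}{a^2}=4+S .
\]
Thus $\Ham=0$ for $E=4$, and (\ref{cons}) gives $B=0$.
\end{example}

In each case $a$ extends to a smooth odd function with $\dot a(0)=1$, and $e^{-u}$
extends to a smooth positive even function, as does $b$ in the first case. The
metrics and potentials therefore close up smoothly at $t=0$. Since the orbits are
compact and $t$ ranges over $[0,\infty)$, the metrics are complete. This recovers
the steady solitons of \cite{BDW} on $\R^3\times N$ and their formula for the
Bryant soliton on $\R^5$.

\begin{thebibliography}{BDW}

\bibitem[Be]{Be} Besse, A. L.: {\em Einstein manifolds}, Ergebnisse der Mathematik
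und ihrer Grenzgebiete (3), Vol. 10, Springer, (1987).

\bibitem[BdP]{BdP} Betancourt de la Parra, A.: {\em Painlev\'e analysis of Ricci
solitons over warped products}, arXiv:1802.10227.

\bibitem[BDW]{BDW} Betancourt de la Parra, A., Dancer, A. S., and Wang, M. Y.:
{\em A Hamiltonian approach to the cohomogeneity one Ricci soliton equations},
arXiv:1407.2551; published with a longer title in J. Math. Phys., {\bf 57}, (2016),
122501. Our comments on the proof refer to the arXiv version.

\bibitem[DHW]{DHW} Dancer, A., Hall, S., and Wang, M.: {\em Cohomogeneity one
shrinking Ricci solitons: an analytic and numerical study}, Asian J. Math.,
{\bf 17}, (2013), 33--61.

\bibitem[DW1]{DW1} Dancer, A., and Wang, M.: {\em The cohomogeneity one Einstein
equations from the Hamiltonian viewpoint}, J. reine angew. Math., {\bf 524},
(2000), 97--128.

\bibitem[DW2]{DW2} Dancer, A., and Wang, M.: {\em On Ricci solitons of
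cohomogeneity one}, Ann. Glob. Anal. Geom., {\bf 39}, (2011), 259--292.

\bibitem[GR]{GR} Gasperini, M., and Ricci, R.: {\em Homogeneous conformal string
backgrounds}, arXiv:hep-th/9501055.

\bibitem[Ha]{Ha} Hamilton, R. S.: {\em The formation of singularities in the Ricci
flow}, Surveys in Differential Geometry, {\bf 2}, (1995), 7--136.

\bibitem[Iv]{Iv} Ivey, T.: {\em New examples of complete Ricci solitons},
Proc. Amer. Math. Soc., {\bf 122}, (1994), 241--245.

\bibitem[MV]{MV} Meissner, K. A., and Veneziano, G.: {\em Symmetries of
cosmological superstring vacua}, Phys. Lett. B, {\bf 267}, (1991), 33--36.

\bibitem[Pe]{Pe} Perelman, G.: {\em The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem[TV]{TV} Tseytlin, A. A., and Vafa, C.: {\em Elements of string cosmology},
Nucl. Phys. B, {\bf 372}, (1992), 443--466; arXiv:hep-th/9109048.

\bibitem[Ve]{Ve} Veneziano, G.: {\em Scale factor duality for classical and quantum
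strings}, Phys. Lett. B, {\bf 265}, (1991), 287--294.

\bibitem[Wa]{Wa} Wang, Q. S.: {\em Classification of superpotentials for
cohomogeneity one Ricci solitons}, arXiv:2404.02050.

\end{thebibliography}
\end{document}
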